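\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\RR{\mathbb{R}}
\newcommand\PP{\mathbb{P}}
\newcommand\EE{\mathbb{E}}
\newcommand\e{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Cut}{Cut}

\begin{document}

\title[Quantitative uniqueness of means]{Means in compact manifolds: quantitative uniqueness and the process of empirical means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent
Let $(M,\rho)$ be a compact Riemannian manifold of dimension $d$, let $p\ge1$ ($p>1$ if $d=1$), and let $X_1,\ldots,X_n$ be independent points with uniformly bounded densities. We prove that, outside an event of probability $Ct+Ce^{-cn}$, the function $\frac1n\sum_i\rho^p(\cdot,X_i)$ exceeds its minimum by at least $tn^{-1/2}$ times the squared distance to its minimizer, everywhere on $M$. Nothing is assumed on the curvature, the cut locus or the means of the underlying laws. The scale $n^{-1/2}$ and the linear dependence on $t$ are optimal. The main step is an isolation inequality for arbitrary sums of independent random functions.

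We then describe the process of empirical $p$-means of any absolutely continuous law, which answers a question of Arnaudon and Miclo. Its steps have mean size of order $n^{-1/2}$ exactly when the law has several $p$-means, and it returns infinitely often near each of them. Finally, for $p\ge2$, the global $p$-mean of the sample can be located with certified precision $\e$ using, with high probability, $O(n^{1+d/4}\ln(n/\e))$ evaluations of the distance.
\end{abstract}

\maketitle

\section{Introduction}\label{S1}

The $p$-means of a probability measure $\nu$ on a Riemannian manifold $(M,\rho)$ are the minimizers of $H_{p,\nu}=\int\rho^p(\cdot,z)\,\nu(dz)$. They replace the expectation and the median when the data are directions, rotations or shapes. Uniqueness of a $p$-mean $e$, its stability and the cost of computing it are all controlled by a variance inequality
\begin{equation}\label{VI}
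H_{p,\nu}(y)-H_{p,\nu}(e)\ge\lambda\,\rho^2(y,e),\qquad y\in M .
\end{equation}
For $p=2$ such inequalities are known in Hadamard spaces~\cite{Sturm} and when geodesics issued from the mean can be extended~\cite{ALP}, and uniqueness is known for measures carried by small balls~\cite{Kendall}, \cite{Afsari}. On a compact manifold, \eqref{VI} can fail for every $\lambda>0$. The Hessian at a unique mean may vanish~\cite{HH}, \cite{EH}, and measures with several means are dense~\cite{HL}. On the other hand, Arnaudon and Miclo~\cite{AM} proved that the empirical measure of almost every finite configuration has a unique $p$-mean (see also~\cite{GJS}). Their proof relies on Sard's theorem and gives no lower bound on~$\lambda$.

In this paper we show that sampling alone creates a variance inequality, and we find its exact order. Our main result (Theorem~\ref{T2}) says that for the empirical measure of $n$ independent points with bounded densities, the best constant in~\eqref{VI} satisfies
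\[
\PP\big[\lambda\le t/\sqrt n\,\big]\le Ct+Ce^{-cn}.
\]
This holds on every compact manifold, even when the function $H_{p,\nu}$ of the population is constant. Theorem~\ref{T5} gives the matching lower bound.

The proof starts from an inequality which involves no geometry (Theorem~\ref{T1}): a sum of independent random functions grows quadratically away from its minimum, for the metric defined by its own variance. We obtain it by applying the maximal ergodic theorem to the dynamics which resamples the terms of the sum. It gives quantitative forms of two known results, the uniqueness of the minimizer of a Gaussian process~\cite{KP} and the theorem of Caponnetto and Rakhlin~\cite{CR} on almost minimizers of the empirical risk. It is related to the isolation lemmas of~\cite{MVV} and~\cite{BV} and to the stability estimate of~\cite{SN}, which concern random linear terms with independent coefficients. The study of near-optimal points by resampling is familiar from~\cite{Chatterjee}, and the use of the Laplacian of a concave function comes from the proof of Alexandrov's theorem~\cite{EG}.

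Next we consider the process $(e_n)$ of the $p$-means of a growing independent sample. Its study was proposed at the end of Section~2 of~\cite{AM}, where the circle is already singled out as a difficult case. Two behaviours were predicted there. For the uniform law on a compact symmetric space, the process should be recurrent and irregular, and should slow down. For a law with finitely many means, it should jump more and more rarely between shrinking neighbourhoods of them. It is known that the limit points of $(e_n)$ are $p$-means of the law~\cite{Ziezold}, \cite{BP}. The estimation of the whole set of means is studied in~\cite{EJ} and~\cite{BJ}, and the asymptotic law of $e_n$ for finitely many means in~\cite{Eltzner}. For every absolutely continuous law we determine the speed of the process (Theorem~\ref{T3}), its scaling limit and its set of limit points (Theorem~\ref{T4}). In the two situations above we prove that a macroscopic jump occurs at time $n$ with probability of order $n^{-1/2}$ (Theorem~\ref{T5}). Both predictions are thus confirmed.

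The last application is to computation. The annealing process of~\cite{AM} and the branch and bound method of~\cite{EHW} on the sphere both find global means. We prove that an elementary subdivision method returns a certified answer, at a cost which with high probability is polynomial in $n$ and logarithmic in the precision (Theorem~\ref{T6}). For averages of rotations of $\RR^3$ this cost is $O(n^{7/4}\ln(n/\e))$. The manifold is fixed throughout, and we do not track the dependence of the constants on it.

\section{Isolation of the minimum for sums of independent random functions}\label{S2}

Let $T$ be a separable metric space and let $\xi_1,\ldots,\xi_n$ be independent random continuous functions on $T$, with $\EE\sup_T|\xi_i|<\infty$. Define
\begin{equation}\label{defS}
S=\sum_{i=1}^n\xi_i,\qquad \Delta=S-\inf_TS,\qquad G=S-\EE S,\qquad w=\EE\sup_T|G| .
\end{equation}
For $x,y\in T$, let $\zeta_i$ be the difference of two independent copies of $\xi_i(x)-\xi_i(y)$. We let $\sigma^2(x,y)=\Var(S(x)-S(y))$, and we assume that $b(x,y)\ge0$ satisfies
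\[
\EE\zeta_i^4\le b^2(x,y)\,\EE\zeta_i^2<\infty,\qquad i=1,\ldots,n.
\]
If $|\xi_i(x)-\xi_i(y)|\le a$ for all $i$, one can take $b(x,y)=2a$. Adding a deterministic bounded continuous function to $S$ changes none of $w$, $\sigma$, $b$.

\begin{thm}\label{T1}
Assume $w>0$. There is a positive random variable $\Lambda$, with $\PP[\Lambda>u]\le64w/u$ for all $u>0$, such that almost surely
\begin{equation}\label{iso}
\Delta(x)+\Delta(y)\ge\frac{\sigma^2(x,y)}{8\Lambda}
\end{equation}
for all $x,y\in T$ satisfying $\sigma^2(x,y)\ge\Lambda\,b(x,y)$.
\end{thm}

We first prove an inequality with a free parameter, which will also be used on its own. Its left side is understood to be $0$ when $\sigma=0$.

\begin{prop}\label{P1}
There are nonnegative functions $g_t$ of $(\xi_1,\ldots,\xi_n)$, $t\in(0,1]$, with
\begin{equation}\label{max}
\EE g_t\le w,\qquad \PP\Big[\sup_{t}g_t>u\Big]\le\frac wu\quad(u>0),
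\end{equation}
such that almost surely, for all $t\in(0,1]$ and $x,y\in T$,
\begin{equation}\label{basic}
\frac{t\sigma^2(x,y)}{2\sqrt{3t\sigma^2(x,y)+b^2(x,y)}}\le\Delta(x)+\Delta(y)+t\big(2g_t+|G(x)|+|G(y)|\big).
\end{equation}
If $e$ is a measurable minimizer of $S$, then moreover $\EE g_t\le\EE|G(e)|$.
\end{prop}

\begin{proof}
Let $E_i$ denote integration with respect to $\xi_i$ alone, and define
\[
\mathcal L=\sum_{i=1}^n(E_i-I),\qquad P_t=e^{t\mathcal L}=\prod_{i=1}^n\big(e^{-t}I+(1-e^{-t})E_i\big).
\]
The Markov operator $P_t$ replaces each $\xi_i$ by a fresh copy, independently with probability $\theta=1-e^{-t}$. It preserves the law of $(\xi_1,\ldots,\xi_n)$.

Let $\psi=\inf_TS$. For every $x$ we have $E_i\psi\le S(x)-\xi_i(x)+\EE\xi_i(x)$. Summing over $i$,
\begin{equation}\label{Lpsi}
\mathcal L\psi\le n\Delta(x)-G(x).
\end{equation}
Hence $\mathcal L\psi\le\sup|G|$, and $\mathcal L\psi\le|G(e)|$ if $e$ is a minimizer. Since $\EE\mathcal L\psi=0$, the negative part $g=(\mathcal L\psi)^-$ has the same expectation as the positive part. So $\EE g\le w$, and $\EE g\le\EE|G(e)|$ in the second case. Define
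\[
g_t=\frac1t\int_0^tP_sg\,ds .
\]
Then $\EE g_t=\EE g$, and
\begin{equation}\label{drop}
\psi-P_t\psi=-\int_0^tP_s\mathcal L\psi\,ds\le tg_t .
\end{equation}

The maximal ergodic inequality of Hopf~\cite[Chapter~1]{Krengel} states that for a positive contraction $P$ of $L^1$ and $L^\infty$ and for $g\ge0$,
\[
\PP\Big[\sup_{m\ge1}\frac1m\sum_{j<m}P^jg>u\Big]\le\frac{\EE g}u .
\]
Apply it to $P=P_{1/k}$ and let $k\to\infty$. Almost surely $P_sg$ is a polynomial in $e^{-s}$, so the Riemann sums converge, and Fatou's lemma gives~\eqref{max}.

Now fix $\xi_1,\ldots,\xi_n$. Let $S'$ be the sum after resampling and let $\EE'$ denote expectation over the resampling. Then $\EE'S'=S-\theta G$, so for all $x,y$,
\begin{align*}
2P_t\psi&\le2\EE'\min\big(S'(x),S'(y)\big)\\
&=S(x)+S(y)-\theta\big(G(x)+G(y)\big)-\EE'|S'(x)-S'(y)| .
\end{align*}
By~\eqref{drop} and $\theta\le t$, the right side of~\eqref{basic} is therefore at least $\EE'|S'(x)-S'(y)|$.

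Condition on the set of resampled indices and compare two independent choices of the fresh copies. The triangle inequality gives
\[
\EE'|S'(x)-S'(y)|\ge\frac12\EE|U_\theta|,\qquad U_\theta=\sum_{i=1}^n\beta_i\zeta_i,
\]
where the $\beta_i$ are Bernoulli variables with parameter $\theta$ and all the $\beta_i,\zeta_i$ are independent. We have $v:=\EE U_\theta^2=2\theta\sigma^2$ and $\EE U_\theta^4\le3v^2+b^2v$. By H\"older's inequality, for all $\theta\in(0,1]$,
\begin{equation}\label{L1}
\EE|U_\theta|\ge\frac{(\EE U_\theta^2)^{3/2}}{(\EE U_\theta^4)^{1/2}}\ge\frac v{\sqrt{3v+b^2}} .
\end{equation}
The last expression increases with $v$, and $v\ge t\sigma^2$ when $t\le1$. This proves~\eqref{basic}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Let
\[
\Lambda=16\max\Big(\sup_tg_t+\sup_T|G|,\ w\Big).
\]
The tail bound is trivial for $u\le64w$. For larger $u$ it follows from~\eqref{max} and Markov's inequality.

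Let $x,y$ satisfy $\sigma^2\ge\Lambda b$ and $\sigma>0$. Since $\EE|U_1|\le4w\le\Lambda/4$, inequality~\eqref{L1} with $\theta=1$ gives
\[
8\sigma^2\le\Lambda(\sqrt6\,\sigma+b)\le\sqrt6\,\Lambda\sigma+\sigma^2 ,
\]
so $\sigma\le\Lambda$. We can thus take $t=\sigma^2/\Lambda^2$ in~\eqref{basic}. As $t\sigma^2\ge b^2$, the left side is at least $\sqrt t\,\sigma/4=\sigma^2/(4\Lambda)$. The last term on the right is at most $t\Lambda/8=\sigma^2/(8\Lambda)$. This yields~\eqref{iso}.
\end{proof}

\begin{cor}\label{C1}
Let $T$ be compact and $S=f+W$, where $f$ is a continuous function and $W$ is a continuous centered Gaussian process. For every $t>0$, with probability at least $1-512\,t\,\EE\sup|W|$,
\[
\Delta(x)+\Delta(y)\ge t\,\EE(W(x)-W(y))^2\quad\hbox{for all } x,y\in T.
\]
\end{cor}

\begin{proof}
Write $W$ in law as $n^{-1/2}$ times a sum of $n$ independent copies. Then one can take $b=\sigma\sqrt{6/n}$. On the event $\Lambda\le1/(8t)$, the inequality holds for all pairs with $\sigma\ge\sqrt{6/n}/(8t)$. Let $n\to\infty$.
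\end{proof}

\begin{cor}\label{C2}
Assume that the $\xi_i$ are identically distributed with values in $[0,1]$, and let $\eta\in(0,1)$. With probability at least $1-\eta$, for every $\e\ge0$, any two points $x,y$ which minimize $S/n$ up to $\e$ satisfy
\[
\Var\big(\xi_1(x)-\xi_1(y)\big)\le\frac{128\,w}{\eta\,n}\max(1,8n\e).
\]
\end{cor}

\begin{proof}
Take $b=2$. Either $\sigma^2<2\Lambda$, or $\sigma^2\le16\Lambda n\e$ by~\eqref{iso}. Moreover $\Lambda\le64w/\eta$ with probability at least $1-\eta$.
\end{proof}

\begin{remark}
For a Donsker class $w=O(\sqrt n)$, and the bound is of order $n^{-1/2}+\e\sqrt n$. Its convergence to $0$ when $\e=o(n^{-1/2})$ is the main result of~\cite{CR}.
\end{remark}

\section{Quadratic growth at the $p$-mean of a random sample}\label{S3}

From now on $M$ is a compact connected Riemannian manifold without boundary, of dimension $d\ge1$. We assume that $p>1$, or that $p=1$ and $d\ge2$. We write $\kappa(x,z)=\rho^p(x,z)$. This function is Lipschitz in each variable with constant $K=p(\diam M)^{p-1}$.

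For a probability measure $\nu$ on $M$, let $Q_{p,\nu}$ be the set of minimizers of $H_{p,\nu}$. For $e\in Q_{p,\nu}$ define
\begin{equation}\label{deflambda}
\lambda(\nu)=\inf_{y\ne e}\frac{H_{p,\nu}(y)-H_{p,\nu}(e)}{\rho^2(y,e)} .
\end{equation}
If $Q_{p,\nu}$ has several elements, then $\lambda(\nu)=0$ for every choice of $e$. Given points $X_1,\ldots,X_n$, we let $\mu_n=\frac1n\sum_{i=1}^n\delta_{X_i}$.

\begin{thm}\label{T2}
Let $X_1,\ldots,X_n$ be independent, with densities bounded by $L$ with respect to the Riemannian volume. There are $c,C>0$, depending only on $M$, $p$ and $L$, such that for all $t>0$
\begin{equation}\label{main}
\PP\Big[\lambda(\mu_n)\le\frac t{\sqrt n}\Big]\le Ct+Ce^{-cn}.
\end{equation}
\end{thm}

\begin{remark}
The $X_i$ need not have the same law, so the theorem applies to any configuration observed with independent noise of bounded density. The proof is unchanged if a deterministic continuous function is added to $H_{p,\mu_n}$, for instance a penalty or the contribution of fixed outliers.
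\end{remark}

We need three lemmas. The function $\kappa$ is smooth near every $(x,z)$ with $z\notin\{x\}\cup\Cut(x)$, and for fixed $x$ the excluded set has volume $0$.

\begin{lemma}\label{twist}
\textup{(a)} If $x\ne y$, then $\nabla_z\kappa(x,z)\ne\nabla_z\kappa(y,z)$ for almost all $z$.

\textup{(b)} For every $x$ and almost all $(z_1,z_2)$, the map $x'\mapsto(\nabla_z\kappa(x',z_1),\nabla_z\kappa(x',z_2))$ is an immersion at $x$.
\end{lemma}

\begin{proof}
At a smooth point, $\nabla_z\kappa(x,z)=-p|v|^{p-2}v$ with $v=\exp_z^{-1}x$. For $p>1$ this is an injective local diffeomorphism in $x$, which proves both claims.

Let $p=1$. Equality in (a) means that one of the two points, say $x$, is interior to a minimal geodesic from $z$ to the other. Then the minimal geodesic from $y$ to $x$ is unique and $z$ lies on its prolongation, a null set since $d\ge2$. For (b), the kernel of the differential of $x'\mapsto\nabla_z\kappa(x',z_i)$ at $x$ is the line spanned by $\exp_x^{-1}z_i$. These two lines differ for almost all $(z_1,z_2)$.
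\end{proof}

\begin{lemma}\label{variance}
Let $\mathcal D$ be the set of probability densities bounded by $L$, or a set consisting of one arbitrary density. There is $c_1>0$ such that for all $X$ with density in $\mathcal D$,
\[
\Var\big(\kappa(x,X)-\kappa(y,X)\big)\ge c_1\rho^2(x,y),\qquad x,y\in M .
\]
\end{lemma}

\begin{proof}
Otherwise there are $x_k\ne y_k$ and $f_k\in\mathcal D$ such that the variance under $f_k$ of
\[
u_k=\frac{\kappa(x_k,\cdot)-\kappa(y_k,\cdot)}{\rho(x_k,y_k)}
\]
tends to $0$. Note that $|u_k|\le K$. After extraction, $x_k\to x$, $y_k\to y$, and either $f_k=f$ for all $k$ or $f_k\to f$ weakly-$*$ in $L^\infty$. We can also assume that $u_k\to u$ almost everywhere. Here $u=(\kappa(x,\cdot)-\kappa(y,\cdot))/\rho(x,y)$ if $x\ne y$, and $u=\langle\nabla_x\kappa(x,\cdot),v_0\rangle$ for a unit vector $v_0$ if $x=y$. The variance of $u$ under $f$ vanishes, so $u$ is constant on a set of positive volume.

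If $x\ne y$, the gradient of the Lipschitz function $u$ vanishes almost everywhere on this set, which contradicts Lemma~\ref{twist}(a). If $x=y$, then $u(\exp_xv)=-p|v|^{p-2}\langle v,v_0\rangle$ in the injectivity domain. This expression is analytic and nonconstant on each component of $T_xM\setminus\{0\}$, so its level sets are null. This is again a contradiction.
\end{proof}

The third lemma is a classical quantitative form of Alexandrov's theorem. We denote by $B_r$ the closed ball of radius $r$ centered at $0$ in $\RR^m$.

\begin{lemma}\label{convex}
Let $u$ be convex and $\delta$-Lipschitz on $B_2$. For $z\in B_1$ let
\[
\Gamma u(z)=\sup_{0<|h|\le1/4}\frac{u(z+h)+u(z-h)-2u(z)}{|h|^2}.
\]
Then for all $s>0$, the set $\{z\in B_1:\Gamma u(z)\ge s\}$ has measure at most $C_m\delta/s$.
\end{lemma}

\begin{proof}
The distributional Laplacian of $u$ is a nonnegative measure $\omega$. Integration by parts against a cutoff function gives $\omega(B_{3/2})\le C\delta$. Let $\omega^*(z)=\sup_{r\le1/2}r^{-m}\omega(z+B_r)$. By the divergence theorem, the average of $u-u(z)$ over $z+B_r$ is at most $Cr^2\omega^*(z)$ for $r\le1/2$.

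The function $q(h)=u(z+h)+u(z-h)-2u(z)$ is convex and nonnegative. So $q(h)$ is at most its average over $h+B_{|h|}$, hence at most $2^m$ times its average over $B_{2|h|}$. Therefore $\Gamma u\le C\omega^*$, and we conclude by the Hardy--Littlewood maximal inequality.
\end{proof}

We use the notation~\eqref{defS} with $T=M$ and $\xi_i=\kappa(\cdot,X_i)$, so that $S=nH_{p,\mu_n}$. By Lemma~\ref{variance} and the Lipschitz bound,
\begin{equation}\label{sigmab}
\sigma^2(x,y)\ge c_1n\rho^2(x,y),\qquad b(x,y)=2K\rho(x,y).
\end{equation}
By Hoeffding's inequality, $G/\sqrt n$ has subgaussian increments for the metric $K\rho$. A ball of radius $r$ is covered by $(Cr/\e)^d$ balls of radius $\e\le r$. So Dudley's entropy bound~\cite[Section~2.2]{VW} gives, for $x_0\in M$ and $r>0$,
\begin{equation}\label{chain}
\EE\sup_{\rho(x,x_0)\le r}|G(x)-G(x_0)|^2\le Cnr^2,\qquad w\le C\sqrt n .
\end{equation}
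Finally, \eqref{basic} with $t=k/n$ and~\eqref{sigmab} give, for $1\le k\le n$ and all $x,y$,
\begin{equation}\label{stab}
c_2\sqrt k\,\rho(x,y)\le\Delta(x)+\Delta(y)+\frac kn\big(2g_{k/n}+|G(x)|+|G(y)|\big),
\end{equation}
where $c_2=c_1/(2\sqrt{3c_1+4K^2})$.

\begin{proof}[Proof of Theorem~\ref{T2}]
Let $\alpha>0$. We call $(e,y)$ a \emph{bad pair} if $e$ minimizes $S$, $y\ne e$ and $\Delta(y)\le\alpha\rho^2(e,y)$. We will prove that
\begin{equation}\label{bad}
\PP[\hbox{there is a bad pair}]\le\frac{C\alpha}{\sqrt n}+Ce^{-cn}.
\end{equation}
With $\alpha=2t\sqrt n$ this gives~\eqref{main}. We can assume that $n$ is large. Distant pairs will be excluded by Theorem~\ref{T1}. For close pairs, resampling even one point is too large a perturbation, and we will instead move two points by a small amount.

\smallskip
\emph{Step 1: a finite covering.} For $z=(z_1,z_2)\in M^2$ let $\kappa_2(x,z)=\kappa(x,z_1)+\kappa(x,z_2)$. Fix $(x_0,y_0)\in M^2$. Let $\Omega$ be the set of $z$ such that $\kappa_2$ is smooth near $(x_0,z)$ and $(y_0,z)$, and such that $x\mapsto\nabla_z\kappa_2(x,z)$ separates $x_0$ from $y_0$ if $x_0\neq y_0$, or is an immersion at $x_0$ if $x_0=y_0$. By Lemma~\ref{twist}, $\Omega$ is an open set of full measure.

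Choose finitely many charts, each identifying a compact subset of $\Omega$ with $B_2\subset\RR^{2d}$, so that the union $U$ of the corresponding balls $B_1$ has a complement of volume at most $1/(2L^2)$. By compactness there are closed balls $A$ and $A'$ centered at $x_0$ and $y_0$, and constants $c_3,C_3>0$, such that in each of these charts
\begin{align}
|\nabla_z\kappa_2(x,z)-\nabla_z\kappa_2(y,z)|&\ge c_3\rho(x,y),&& x\in A,\ y\in A',\ z\in B_2,\label{low}\\
\|\kappa_2(x,\cdot)-\kappa_2(y,\cdot)\|_{C^2(B_2)}&\le C_3\rho(x,y),&& x,y\in A\cup A'.\label{up}
\end{align}
Finitely many products $A\times A'$ cover $M^2$. We fix them, together with their sets $U$ and common constants $c_3,C_3$, and we let $c_0=\min(1,c_3/8)$. These choices depend only on $M$, $p$ and $L$.

\smallskip
\emph{Step 2: distant pairs.} Suppose that $(e,y)$ is bad and that $r=\rho(e,y)>c_0/\alpha$. By Theorem~\ref{T1} and~\eqref{sigmab},
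\[
c_1nr^2<2K\Lambda r\qquad\hbox{or}\qquad \alpha r^2\ge\frac{c_1nr^2}{8\Lambda}.
\]
In both cases $\Lambda>cn/\alpha$. By~\eqref{chain}, this has probability at most $C\alpha/\sqrt n$.

\smallskip
\emph{Step 3: close pairs.} Fix one triple $(A,A',U)$. Let $\mathcal B$ be the event that there is a bad pair $(e,y)\in A\times A'$ with $r=\rho(e,y)\le c_0/\alpha$. Let $Z_j=(X_{2j-1},X_{2j})$ for $j\le m=\lfloor n/2\rfloor$. We claim that
\begin{equation}\label{claim}
\PP[\mathcal B,\ Z_j\in U]\le\frac{C\alpha}{\sqrt n}.
\end{equation}

Let $R=S-\kappa_2(\cdot,Z_j)$ be the sum over the other $n-2$ points, and let $e_0$ minimize $R$. Apply~\eqref{stab} to $R$, with a fixed $k$ such that $c_2\sqrt k\ge2K+3$. We obtain a function $\delta$ of these $n-2$ points, with $\EE\delta\le C/\sqrt n$, such that
\begin{equation}\label{loc}
R(x)-R(e_0)\le(2K+2)\rho(x,e_0)\quad\Longrightarrow\quad\rho(x,e_0)\le\delta .
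\end{equation}

Let $(e,y)$ be as in the definition of $\mathcal B$. Since $S(e)\le S(e_0)$, we have $R(e)-R(e_0)\le2K\rho(e,e_0)$, so $\rho(e,e_0)\le\delta$. We also have $\rho(y,e_0)\le\delta$. Indeed, otherwise
\[
S(y)-S(e_0)\le\alpha r^2\le r\le2\rho(y,e_0),
\]
and~\eqref{loc} gives a contradiction. So $e$ and $y$ belong to the compact set
\[
T'=\{x\in A\cup A':\ \rho(x,e_0)\le\delta\},
\]
which does not depend on $Z_j$.

Condition on the other $n-2$ points and assume that $T'$ contains a point $x_*$. In one of the charts, define for $x\in T'$ and $z\in B_2$
\[
\phi_x(z)=\kappa_2(x_*,z)-\kappa_2(x,z)-R(x)+C_3\delta|z|^2,\qquad u=\max_{x\in T'}\phi_x .
\]
By~\eqref{up}, each $\phi_x$ is convex and $6C_3\delta$-Lipschitz, and so is $u$.

Suppose that $\mathcal B$ occurs and that $z=Z_j$ lies in $B_1$. Then $\phi_x(z)+S(x)$ does not depend on $x$. Hence $u(z)=\phi_e(z)$ and $\phi_y(z)-\phi_e(z)\ge-\alpha r^2$. Let $h$ be the vector with the direction of $\nabla\phi_y(z)-\nabla\phi_e(z)$ and with length $2\alpha r/c_3\le1/4$. By convexity and~\eqref{low},
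\begin{align*}
u(z+h)+u(z-h)-2u(z)&\ge\phi_y(z+h)+\phi_e(z-h)-2\phi_e(z)\\
&\ge-\alpha r^2+c_3r|h|=\frac{c_3^2}{4\alpha}|h|^2 .
\end{align*}
Thus $\Gamma u(Z_j)\ge c_3^2/(4\alpha)$. The function $u$ does not depend on $Z_j$, and $Z_j$ has bounded density in the chart. By Lemma~\ref{convex}, the conditional probability of this event is at most $C\alpha\delta$. Taking expectations and summing over the charts proves~\eqref{claim}.

The $Z_j$ are independent and each belongs to $U$ with probability at least $1/2$. By Hoeffding's inequality, at least $m/4$ of them belong to $U$, except on an event of probability at most $e^{-m/8}$. Therefore
\[
\PP[\mathcal B]\le e^{-m/8}+\frac4m\sum_{j=1}^m\PP[\mathcal B,\ Z_j\in U]\le e^{-m/8}+\frac{C\alpha}{\sqrt n}.
\]
Summing over the triples $(A,A',U)$ and adding the bound of Step~2, we obtain~\eqref{bad}.
\end{proof}

\section{Behaviour of the process of empirical $p$-means}\label{S4}

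In this section $(X_n)_{n\ge1}$ is an independent sample of an absolutely continuous law $\nu$, whose density need not be bounded. Constants may depend on $\nu$. By~\cite[Theorem~2.1]{AM}, for $n\ge3$ the measure $\mu_n$ has almost surely a unique $p$-mean $e_n$. For $n\le2$ we let $e_n\in Q_{p,\mu_n}$ be any measurable function of $\mu_n$.

Let $Q=Q_{p,\nu}$, fix $x_0\in Q$, and define
\[
\xi_i=\kappa(\cdot,X_i)-\kappa(x_0,X_i),\qquad F=\EE\xi_1,\qquad S_n=\sum_{i=1}^n\xi_i=nF+G_n .
\]
Then $e_n$ minimizes $S_n$, $F\ge0$ and $Q=\{F=0\}$. The estimates \eqref{sigmab}, \eqref{chain} and~\eqref{stab} hold for these $\xi_i$, with the corresponding variables $g_t$. By the law of large numbers in $C(M)$, almost surely $G_n/n\to0$ uniformly, and hence $\rho(e_n,Q)\to0$.

\begin{thm}\label{T3}
There are $c,C>0$ such that for all $n,k\ge1$
\begin{equation}\label{speed}
\EE\rho(e_n,e_{n+k})\le C\sqrt{k/n},
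\end{equation}
and, as $n\to\infty$,
\begin{equation}\label{speed2}
c\diam Q\le\sqrt n\;\EE\rho(e_n,e_{n+1})\le C\diam Q+o(1).
\end{equation}
In particular, the expected distance travelled by the process up to time $n$ is of order $\sqrt n$ if $\nu$ has several $p$-means, and is $o(\sqrt n)$ otherwise.
\end{thm}

\begin{proof}
We can assume $k\le n$. Let $m=n+k$. Since $e_n$ is independent of $X_{n+1},\ldots,X_m$ and $e_m$ is a symmetric function of $X_1,\ldots,X_m$, we have the leave-out identity (compare~\cite{MNPR})
\begin{equation}\label{loo}
\EE\sum_{i=n+1}^m\big(\xi_i(e_n)-\xi_i(e_m)\big)=k\,\EE F(e_n)-\frac km\EE S_m(e_m).
\end{equation}
From $S_m(e_m)\le S_m(e_n)$, the sum on the left is at least $S_n(e_m)-S_n(e_n)$. From $S_n(e_n)\le S_n(x_0)=0$ we get $nF(e_n)\le|G_n(e_n)|$, and from $F\ge0$ we get $-S_m(e_m)\le|G_m(e_m)|$. Apply~\eqref{stab} to $S_n$ at the points $e_n,e_m$, and recall that $\EE g_{k/n}\le\EE|G_n(e_n)|$. This gives
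\[
c_2\sqrt k\;\EE\rho(e_n,e_m)\le\frac kn\Big(4\EE|G_n(e_n)|+\EE|G_n(e_m)|+\EE|G_m(e_m)|\Big).
\]
With~\eqref{chain} we obtain~\eqref{speed}. If $r>\diam Q$, the probability that $e_n$ or $e_{n+1}$ lies outside the ball of radius $r$ around $x_0$ tends to $0$. By~\eqref{chain} and the Cauchy--Schwarz inequality, for $k=1$ each expectation on the right is at most $(Cr+o(1))\sqrt n$. This proves the upper bound in~\eqref{speed2}.

For the lower bound, let $k=1$ and $x,y\in Q$. Since $S_m(x)$ and $S_m(y)$ are centered, \eqref{loo} yields
\[
K\,\EE\rho(e_n,e_m)\ge-\frac1m\EE\min\big(S_m(x),S_m(y)\big)=\frac1{2m}\EE|S_m(x)-S_m(y)| .
\]
By symmetrization, \eqref{L1} with $\theta=1$ and~\eqref{sigmab}, the right side is at least $c\rho(x,y)/\sqrt n$.
\end{proof}

Let $(W_t)_{t\ge0}$ be the Brownian motion in $C(M)$ with covariance
\[
\EE W_s(x)W_t(y)=(s\wedge t)\Cov\big(\xi_1(x),\xi_1(y)\big).
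\]
As $\xi_1$ is bounded and uniformly Lipschitz, it satisfies the central limit theorem in $C(M)$~\cite{JM}, hence the invariance principle~\cite{Kuelbs}. That is, $(G_{\lfloor nt\rfloor}/\sqrt n)_t$ converges in law to $W$ for uniform convergence on bounded intervals.

We will use the following elementary fact.
\begin{equation}\label{argmin}
\parbox{0.85\textwidth}{If $a_k\to\infty$, $u_k\to u$ in $C(M)$ and $x_k$ minimizes $a_kF+u_k$, then every limit point of $(x_k)$ belongs to $Q$ and minimizes $u$ on $Q$.}
\end{equation}
It follows from the inequality $a_kF(x_k)+u_k(x_k)\le u_k(y)$, valid for all $y\in Q$.

For a bounded function $h$ with $\int h\,d\nu=0$, define
\[
\hat h(x)=\int_M\big(\kappa(x,z)-\kappa(x_0,z)\big)h(z)\,\nu(dz)=\Cov\big(\xi_1(x),h(X_1)\big).
\]
The function $\hat h$ belongs to the Cameron--Martin space of $W_1$, hence to the support of its law~\cite[Theorem~3.6.1]{Bogachev}. For the same reason, piecewise linear paths from $0$ through such functions belong to the support of the law of $W$.

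\begin{lemma}\label{expose}
Let $x\in Q$ and let $V$ be an open neighbourhood of $x$. There is a bounded centered $h$ such that all minimizers of $\hat h$ on $Q$ belong to $V$.
\end{lemma}

\begin{proof}
We can assume that $Q\setminus V$ is not empty. Consider the functions $a+\int\kappa(y,\cdot)\,\gamma(dy)$, where $a\in\RR$ and $\gamma$ is a probability measure on $Q\setminus V$. They form a closed convex subset of $L^1(\nu)$, being the sum of a compact set and a line. If $\kappa(x,\cdot)$ does not belong to it, the Hahn--Banach theorem provides a bounded $h$, necessarily centered, with $\hat h(x)<\min_{Q\setminus V}\hat h$.

So suppose that $\kappa(x,\cdot)=a+\int\kappa(y,\cdot)\,\gamma(dy)$ holds $\nu$-almost everywhere. Integrating against $\nu$ gives $a=0$, since $H_{p,\nu}$ is constant on $Q$. Two Lipschitz functions have the same gradient almost everywhere on the set where they agree. Hence, for $z$ in a set of positive volume,
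\[
\kappa(x,z)=\int\kappa(y,z)\,\gamma(dy),\qquad\nabla_z\kappa(x,z)=\int\nabla_z\kappa(y,z)\,\gamma(dy).
\]
For $p>1$ and $q=p/(p-1)$ we have $|\nabla_z\kappa|^q=p^q\kappa$. For $p=1$ and $q=2$ we have $|\nabla_z\kappa|^q=1$. In both cases equality holds in Jensen's inequality for the strictly convex function $|\cdot|^q$. So $\nabla_z\kappa(y,z)=\nabla_z\kappa(x,z)$ for $\gamma$-almost all $y$. By Fubini's theorem this contradicts Lemma~\ref{twist}(a).
\end{proof}

\begin{thm}\label{T4}
For each $t>0$, $W_t$ has almost surely a unique minimizer $\Theta_t$ on $Q$. Let $\pi$ be the law of $\Theta_1$.

\textup{(i)} The finite-dimensional distributions of $(e_{\lfloor nt\rfloor})_{t>0}$ converge to those of $(\Theta_t)_{t>0}$, and the process $(\Theta_{\exp s})_{s\in\RR}$ is stationary.

\textup{(ii)} Almost surely, $\frac1{\ln n}\sum_{k=1}^n\frac1k\delta_{e_k}$ converges weakly to $\pi$.

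\textup{(iii)} The support of $\pi$ is $Q$, and almost surely the set of limit points of $(e_n)$ is exactly $Q$.
\end{thm}

\begin{proof}
Uniqueness follows from Corollary~\ref{C1} on $Q$ and Lemma~\ref{variance}. The convergence in (i) is the usual argument for minimizers~\cite{KP}: combine the invariance principle, Skorokhod's representation and~\eqref{argmin}. Stationarity follows from Brownian scaling.

For (ii), let $\varphi$ be Lipschitz on $M$ and $j\le k/2$. The $p$-mean $e'$ of $X_{j+1},\ldots,X_k$ is independent of $e_j$, and $\EE\rho(e',e_k)\le C\sqrt{j/k}$ by~\eqref{speed}. So
\[
|\Cov(\varphi(e_j),\varphi(e_k))|\le C_\varphi\sqrt{j/k},
\]
and this bound is trivial for $k/2<j\le k$. Hence the variance of $\frac1{\ln n}\sum_{k\le n}\varphi(e_k)/k$ is $O(1/\ln n)$. Its expectation tends to $\int\varphi\,d\pi$ by (i). The Borel--Cantelli lemma gives almost sure convergence along $n_m=\lfloor\exp(m^2)\rfloor$. As $\varphi$ is bounded and $\ln n_{m+1}/\ln n_m\to1$, the whole sequence converges. We conclude with a countable dense family of functions $\varphi$.

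For (iii), let $x$, $V$ and $h$ be as in Lemma~\ref{expose}. If $W_1$ is close enough to $\hat h$, then $\Theta_1\in V$, so $\pi(V)>0$. Thus $\pi$ has support $Q$, and by (ii) every point of $Q$ is a limit point. There are no others, since $\rho(e_n,Q)\to0$.
\end{proof}

We turn to jumps. The hypothesis below covers the two situations considered in~\cite{AM}: a law with a finite number, at least two, of $p$-means, and the uniform law on a compact symmetric space.

\begin{thm}\label{T5}
Assume that $Q$ is not connected, or that $M$ is homogeneous and $\nu$ is uniform. There are $\delta,c,C>0$ such that for all large $n$
\begin{equation}\label{jumps}
\frac c{\sqrt n}\le\PP\big[\rho(e_n,e_{n+1})>\delta\big]\le\frac C{\sqrt n}.
\end{equation}
Almost surely $\rho(e_n,e_{n+1})>\delta$ for infinitely many $n$. Moreover, for all large $n$,
\begin{equation}\label{sharp}
\PP\Big[\lambda(\mu_n)\le\frac t{\sqrt n}\Big]\ge ct,\qquad \frac C{\sqrt n}\le t\le1 .
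\end{equation}
\end{thm}

The proof uses a segment of functions along which the minimizer is forced to jump.

\begin{lemma}\label{wells}
Under the hypothesis of Theorem~\ref{T5}, there are a closed set $A\subset M$ and bounded centered functions $h_0,h_1$ with the following property. Let $h_s=(1-s)h_0+sh_1$. The minimizers of $\hat h_s$ on $Q$ avoid $\partial A$ for all $s\in[0,1]$, belong to $A$ for $s=0$, and lie outside $A$ for $s=1$.
\end{lemma}

\begin{proof}
If $Q$ is the union of two disjoint nonempty closed sets, let $A$ be a small closed neighbourhood of one of them, and take $h_0$ and $h_1$ from Lemma~\ref{expose}.

In the homogeneous case $Q=M$, and we adapt an argument of Kuiper on tight immersions~\cite{Kuiper}. Let $\mathcal H=\{\hat h:\ h\hbox{ smooth and centered}\}$. For an isometry $\iota$ we have $\int\kappa(\iota x_0,z)h(z)\,\nu(dz)=\int\kappa(x_0,z)h(\iota z)\,\nu(dz)$, which is smooth in $\iota$. So the elements of $\mathcal H$ are smooth.

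If $1+h$ is a smooth density which concentrates at a point $z_0$, then $\hat h$ converges uniformly to $\kappa(\cdot,z_0)$, up to a constant. The latter function is not differentiable at its maximum, because it has positive slope along a minimal geodesic arriving there from $z_0$. Hence $\mathcal H$ is not closed in $C(M)$, and so it has infinite dimension.

On a small ball around $z_0$, the functions $\kappa(\cdot,z)$ with $z$ in the ball are convex. At a given point and in a given direction, their second derivative is positive for almost all such $z$. So if $1+h_0$ is a smooth density supported close enough to $z_0$, then $\hat h_0$ has positive definite Hessian on the ball, by Fatou's lemma, and attains its minimum only in its interior. Thus $\hat h_0$ has a unique minimizer $x$, which is nondegenerate.

Since $\mathcal H$ has infinite dimension, it contains a nonconstant function $\hat h$ whose first and second derivatives vanish at $x$. Multiplying $h$ by a real number, we can arrange that $x$ does not minimize $\hat h_0+\hat h$. Let $h_1=h_0+h$. On a small enough closed ball $A$ around $x$, the point $x$ is the unique minimizer of each $\hat h_s$, $s\in[0,1]$. The three properties follow.
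\end{proof}

\begin{proof}[Proof of Theorem~\ref{T5}]
The upper bound in~\eqref{jumps} follows from~\eqref{speed}. By Lemma~\ref{wells}, \eqref{argmin} and compactness, there are $\e,\delta,a_0>0$ such that the following holds.
\begin{equation}\label{barrier}
\parbox{0.85\textwidth}{If $a\ge a_0$, $s\in[0,1]$ and $\|u-\hat h_s\|_\infty\le2\e$, then the minimizers of $aF+u$ are at distance more than $\delta$ from $\partial A$. They belong to $A$ if $s=0$ and lie outside $A$ if $s=1$.}
\end{equation}
Two such minimizers, one in $A$ and one outside, are more than $2\delta$ apart.

By the invariance principle and the support property, with probability bounded below for large $n$, we have $\|G_k/\sqrt n-\hat h_{k/n-1}\|_\infty<\e$ for all $n\le k\le2n$. By~\eqref{barrier}, the process then makes a jump larger than $2\delta$ between times $n$ and $2n$. So with positive probability there are infinitely many such jumps. This probability is $1$ by the Hewitt--Savage law.

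\smallskip
For the lower bounds we follow the same segment in $O(\sqrt n)$ steps. Let $h=h_1-h_0$, $a=\|h\|_\infty$, $\nu'=(1+h/a)\nu$ and $J=\lfloor a\sqrt n\rfloor$. Let $(X_i')$ be a sample of $\nu'$, independent of $(X_i)$. For $0\le j\le J$ consider
\[
X^j=(X'_1,\ldots,X'_j,X_{j+1},\ldots,X_n).
\]
Denote by $S^j=nF+G^j$, $\mu^j$ and $e^j$ the corresponding sum, empirical measure and $p$-mean. For $j\ge1$, let $\tilde X^j$ be $X^j$ with its $j$-th point deleted, and let $\tilde e^j$ be its $p$-mean.

For large $n$ we have $\PP[\|G^0/\sqrt n-\hat h_0\|_\infty<\e]\ge2c_4$, with $c_4>0$. The increments $G^j-G^{j-1}$ are independent and identically distributed, with expectation $\hat h/a$. By the law of large numbers in $C(M)$,
\[
\max_{j\le J}\Big\|\frac{G^j-G^0}{\sqrt n}-\frac jJ\hat h\Big\|_\infty\to0\quad\hbox{in probability}.
\]
The sum of $h$ over any of the samples $X^j$, $\tilde X^j$ is at most $|\sum_{i\le n}h(X_i)|+(2J+1)a$. So, by Chebyshev's inequality, there are a constant $a'$ and an event $\mathcal A$ of probability at least $c_4$ on which all these sums are at most $a'\sqrt n$, and $\|G^j/\sqrt n-\hat h_{j/J}\|_\infty\le2\e$ for all $j$. By~\eqref{barrier}, on $\mathcal A$ there is an index $j_0$ with
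\begin{equation}\label{switch}
\rho(e^{j_0-1},e^{j_0})>2\delta .
\end{equation}

Consider a sample of size $m\in\{n-1,n\}$, in which $j\le J$ points have law $\nu'$ and the others have law $\nu$, and put it in uniform random order. Its density with respect to $\nu^{\otimes m}$ is
\[
\binom mj^{-1}\sum_{|I|=j}\prod_{i\in I}\Big(1+\frac{h(x_i)}a\Big)\le\Big(1+\frac1{am}\sum_{i=1}^mh(x_i)\Big)^j
\]
by Maclaurin's inequality. Where $\sum_ih(x_i)\le a'\sqrt n$, this density is at most $C_4=\exp(2a')$.

Both $X^{j-1}$ and $X^j$ are obtained from $\tilde X^j$ by adding an independent point whose law is at most $2\nu$. If $\rho(e^{j-1},e^j)>2\delta$, then one of these two means is more than $\delta$ away from $\tilde e^j$. Hence
\[
c_4\le\sum_{j=1}^J\PP\big[\mathcal A,\ \rho(e^{j-1},e^j)>2\delta\big]\le4C_4J\;\PP\big[\rho(e_{n-1},e_n)>\delta\big],
\]
which proves~\eqref{jumps}.

Finally, $\|S^j-S^{j-1}\|_\infty$ is bounded by a constant. So on $\mathcal A$, both points in~\eqref{switch} minimize $S^j$ up to $C(1+|j-j_0|)$, and one of them is more than $\delta$ away from $e^j$. Thus $n\delta^2\lambda(\mu^j)\le C(1+|j-j_0|)$. For $t$ in the range of~\eqref{sharp}, with the constant there large enough, at least $c_5t\sqrt n$ indices $j$ therefore satisfy $\lambda(\mu^j)\le t/\sqrt n$. It follows that
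\[
c_4c_5t\sqrt n\le\sum_{j=0}^J\PP\Big[\mathcal A,\ \lambda(\mu^j)\le\frac t{\sqrt n}\Big]\le C_4(J+1)\,\PP\Big[\lambda(\mu_n)\le\frac t{\sqrt n}\Big],
\]
which proves~\eqref{sharp}.
\end{proof}

\begin{remark}
For the uniform law on a compact symmetric space, including the circle when $p>1$, the measure $\pi$ is uniform by invariance. So $(e_n)$ is almost surely dense, and equidistributed in logarithmic time. Up to time $n$, its expected length and its expected number of jumps larger than $\delta$ are both of order $\sqrt n$.
\end{remark}

\section{Application to the computation of $p$-means}\label{S5}

In this section $p\ge2$ and $H=H_{p,\mu_n}$. We cover $M$ by finitely many smoothly embedded cubes $[0,1]^d$. By the Hessian comparison theorem, the functions $\kappa(\cdot,z)$ are semiconcave uniformly in $z$. So there is $K_1$, depending only on $p$ and on the covering of $M$, such that $H-K_1|\cdot|^2$ is concave in the coordinates of each cube. On a subcube $I$ with side $h$ and center $o$, the concave function $H-K_1|\cdot-o|^2$ attains its minimum at a vertex. With $K_2=K_1d/4$ this gives
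\begin{equation}\label{vertex}
\min_IH\ge\min_{v\ \mathrm{vertex\ of}\ I}H(v)-K_2h^2 .
\end{equation}

The following algorithm is of a standard type in global optimization (see~\cite{BC}, and~\cite{EHW} for means). Let $\e>0$, and start with the list of the initial cubes. At step $j\ge0$ the list consists of cubes of side $h=2^{-j}$.
\begin{enumerate}
\item Evaluate $H$ at their vertices, and let $v_j$ be a vertex with the smallest value.
\item Keep only the cubes which have a vertex $v$ with $H(v)\le H(v_j)+K_2h^2$.
\item If every vertex $v$ of a kept cube satisfies $\rho(v,v_j)+K_3h\le\e$, where $K_3h$ bounds the diameter of the cubes, return $v_j$. Otherwise divide each kept cube into $2^d$ cubes and go to step $j+1$.
\end{enumerate}

\begin{thm}\label{T6}
Whenever the algorithm stops, every $p$-mean of $\mu_n$ is within distance $\e$ of its output. Under the hypotheses of Theorem~\ref{T2}, for $\e,\eta\in(0,1/2)$, with probability at least $1-\eta-Ce^{-cn}$ it stops after at most
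\[
C\,\eta^{-d/2}\,n^{1+d/4}\ln\frac n{\eta\e}
\]
evaluations of the distance.
\end{thm}

\begin{proof}
By~\eqref{vertex}, a cube which contains a minimizer has a vertex with value at most $\min H+K_2h^2$. So it is never discarded, which proves the first claim. It also follows that $H(v_j)\le\min H+K_2h^2$.

Suppose that $\lambda(\mu_n)>0$ and let $D=1+1/\lambda(\mu_n)$. Every kept cube has a vertex with value at most $\min H+2K_2h^2$. By~\eqref{deflambda}, this vertex is within distance $h\sqrt{2K_2D}$ of the $p$-mean. Comparing volumes, at most $CD^{d/2}$ cubes are kept at each step, and the algorithm stops as soon as $Ch\sqrt D\le\e$. An evaluation of $H$ requires $n$ distances, so the total cost is at most $CnD^{d/2}\ln(D/\e)$. By Theorem~\ref{T2}, $D\le C\sqrt n/\eta$ with probability at least $1-\eta-Ce^{-cn}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Afsari} B. Afsari, \emph{Riemannian $L^p$ center of mass: existence, uniqueness, and convexity}, Proc. Amer. Math. Soc. 139 (2011), 655--673.

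\bibitem{ALP} A. Ahidar-Coutrix, T. Le Gouic and Q. Paris, \emph{Convergence rates for empirical barycenters in metric spaces: curvature, convexity and extendable geodesics}, Probab. Theory Related Fields 177 (2020), 323--368.

\bibitem{AM} M. Arnaudon and L. Miclo, \emph{Means in complete manifolds: uniqueness and approximation}, ESAIM Probab. Stat. 18 (2014), 185--206; arXiv:1207.3232.

\bibitem{BV} R. Beier and B. V\"ocking, \emph{Typical properties of winners and losers in discrete optimization}, SIAM J. Comput. 35 (2006), 855--881.

\bibitem{BP} R. Bhattacharya and V. Patrangenaru, \emph{Large sample theory of intrinsic and extrinsic sample means on manifolds I}, Ann. Statist. 31 (2003), 1--29.

\bibitem{BJ} M. Blanchard and A. Q. Jaffe, \emph{Fr\'echet mean set estimation in the Hausdorff metric, via relaxation}, Bernoulli 31 (2025).

\bibitem{Bogachev} V. I. Bogachev, \emph{Gaussian measures}, American Mathematical Society, 1998.

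\bibitem{BC} L. Breiman and A. Cutler, \emph{A deterministic algorithm for global optimization}, Math. Programming 58 (1993), 179--199.

\bibitem{CR} A. Caponnetto and A. Rakhlin, \emph{Stability properties of empirical risk minimization over Donsker classes}, J. Mach. Learn. Res. 7 (2006), 2565--2583.

\bibitem{Chatterjee} S. Chatterjee, \emph{Superconcentration and related topics}, Springer, 2014.

\bibitem{EHW} G. Eichfelder, T. Hotz and J. Wieditz, \emph{An algorithm for computing Fr\'echet means on the sphere}, Optim. Lett. 13 (2019), 1523--1533.

\bibitem{Eltzner} B. Eltzner, \emph{Testing for uniqueness of estimators}, preprint (2020).

\bibitem{EH} B. Eltzner and S. F. Huckemann, \emph{A smeary central limit theorem for manifolds with application to high-dimensional spheres}, Ann. Statist. 47 (2019), 3360--3381.

\bibitem{EG} L. C. Evans and R. F. Gariepy, \emph{Measure theory and fine properties of functions}, CRC Press, 1992.

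\bibitem{EJ} S. N. Evans and A. Q. Jaffe, \emph{Limit theorems for Fr\'echet mean sets}, Bernoulli 30 (2024), 419--447.

\bibitem{GJS} D. Groisser, S. Jung and A. Schwartzman, \emph{A genericity property of Fr\'echet sample means on Riemannian manifolds}, arXiv:2309.13823.

\bibitem{HH} T. Hotz and S. Huckemann, \emph{Intrinsic means on the circle: uniqueness, locus and asymptotics}, Ann. Inst. Statist. Math. 67 (2015), 177--193.

\bibitem{HL} S. F. Huckemann and A. Lytchak, \emph{Dense uniqueness and dense nonuniqueness of Fr\'echet means}, arXiv:2610.11946.

\bibitem{JM} N. C. Jain and M. B. Marcus, \emph{Central limit theorems for $C(S)$-valued random variables}, J. Funct. Anal. 19 (1975), 216--231.

\bibitem{Kendall} W. S. Kendall, \emph{Probability, convexity, and harmonic maps with small image I: uniqueness and fine existence}, Proc. London Math. Soc. 61 (1990), 371--406.

\bibitem{KP} J. Kim and D. Pollard, \emph{Cube root asymptotics}, Ann. Statist. 18 (1990), 191--219.

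\bibitem{Krengel} U. Krengel, \emph{Ergodic theorems}, de Gruyter, 1985.

\bibitem{Kuelbs} J. Kuelbs, \emph{The invariance principle for Banach space valued random variables}, J. Multivariate Anal. 3 (1973), 161--172.

\bibitem{Kuiper} N. H. Kuiper, \emph{Minimal total absolute curvature for immersions}, Invent. Math. 10 (1970), 209--238.

\bibitem{MNPR} S. Mukherjee, P. Niyogi, T. Poggio and R. Rifkin, \emph{Learning theory: stability is sufficient for generalization and necessary and sufficient for consistency of empirical risk minimization}, Adv. Comput. Math. 25 (2006), 161--193.

\bibitem{MVV} K. Mulmuley, U. V. Vazirani and V. V. Vazirani, \emph{Matching is as easy as matrix inversion}, Combinatorica 7 (1987), 105--113.

\bibitem{Sturm} K.-T. Sturm, \emph{Probability measures on metric spaces of nonpositive curvature}, Contemp. Math. 338 (2003), 357--390.

\bibitem{SN} A. S. Suggala and P. Netrapalli, \emph{Online non-convex learning: following the perturbed leader is optimal}, Proceedings of Algorithmic Learning Theory, 2020.

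\bibitem{VW} A. W. van der Vaart and J. A. Wellner, \emph{Weak convergence and empirical processes}, Springer, 1996.

\bibitem{Ziezold} H. Ziezold, \emph{On expected figures and a strong law of large numbers for random elements in quasi-metric spaces}, Transactions of the Seventh Prague Conference on Information Theory, Statistical Decision Functions, Random Processes, 1977, 591--602.

\end{thebibliography}

\end{document}
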